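\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{question*}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Psm}{P^{\mathit{sm}}}
\newcommand{\Xd}{X^{\vee}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\gh}{\hat{g}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Integral homology and the tube mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D05; 14F45; 32S50}
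\keywords{Tube mapping, Lefschetz pencil, Monodromy, Wu class}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $d$, and $S_0$ a smooth
hyperplane section. Schnell proved that tube classes generate $H_d(X)/H_d(S_0)$ over
$\QQ$ when the vanishing cohomology is nonzero. We determine the subgroup that they
generate over $\ZZ$, for every $X$ and every embedding. For odd $d$ it is the whole
group. For even $d$, under Schnell's hypothesis, it is the kernel of a Wu class, and so
has index one or two. The proof uses a maximum principle for pairs of vanishing cycles.
\end{abstract}
\maketitle

\section{Introduction}

Let $X \subseteq \PP^N$ be a smooth connected complex projective variety of dimension
$d \geq 1$, and let $i \colon S_0 \to X$ be the inclusion of a smooth hyperplane section.
By the Lefschetz theorem, all homology classes of degree less than $d$ on $X$ come from
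$S_0$. In degree $d$, what is missing is the group
\[
	K = H_d(X,\ZZ) / i_* H_d(S_0,\ZZ),
\]
and $K \otimes \QQ$ is isomorphic to the primitive cohomology of $X$. One obtains
elements of $K$ by moving a cycle on $S_0$ around a loop of hyperplane sections.
Schnell \cite{Schnell} showed that these \emph{tube classes} span $K \otimes \QQ$, as long
as the vanishing cohomology is nonzero. In this paper we find the subgroup of $K$ that
they generate. It turns out that there is exactly one obstruction over the integers, and
that it is a characteristic class modulo $2$.

\subsection*{The tube mapping over the integers}

Let $P$ be the dual projective space, $S_t$ the hyperplane section corresponding to
$t \in P$, and $\Psm$ the complement of the dual variety $\Xd \subseteq P$. Write
$G = \pi_1(\Psm, 0)$ and
\[
	H = H_{d-1}(S_0,\ZZ), \qquad V = \ker \bigl( H \to H_{d-1}(X,\ZZ) \bigr).
\]
Transporting $a \in H$ along $g \in G$ sweeps out a relative class
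$\tau_g(a) \in H_d(X,S_0;\ZZ)$ with boundary $ga - a$. If $ga = a$, this class lies in the
subgroup $K$. The resulting homomorphism
\begin{equation} \label{eq:tube}
	\bigoplus_{g \in G} \{\, a \in H \mid ga = a \,\} \to K
\end{equation}
is the integral \emph{tube mapping} defined in the introduction of \cite{Schnell}.

The total Wu class of a real virtual vector bundle $E$ is $v(E) = \mathit{Sq}^{-1} w(E)$.
Recall that for a closed manifold $Y$, the class $v_j(TY)$ vanishes if $2j > \dim_{\RR} Y$,
and computes self-intersection numbers modulo $2$ if $2j = \dim_{\RR} Y$. The class
\[
	v_d \bigl( TX - \OO_X(1) \bigr) \in H^d(X,\ZZ/2)
\]
restricts to $v_d(TS_0) = 0$ on $S_0$, so evaluating it defines a homomorphism
\[
	\nu \colon K \to \ZZ/2.
\]
If $d$ is odd, then $\nu = 0$, because complex vector bundles have no characteristic
classes of odd degree.

\begin{theorem} \label{thm:main}
Let $X \subseteq \PP^N$ be a smooth connected complex projective variety of dimension $d$.
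\begin{enumerate}[label=(\roman*)]
\item If $d$ is odd, the tube mapping \eqref{eq:tube} is surjective.
\item If $d$ is even and $V \otimes \QQ \neq 0$, its image is $\ker \nu$. In fact, every
element of $\ker \nu$ is a single tube class $\tau_g(a)$, with $a \in V$.
\item If $d$ is even and $V \otimes \QQ = 0$, the tube mapping is zero.
\end{enumerate}
\end{theorem}

No assumption is made on the degree of the embedding or on torsion in the homology of
$X$. Part (iii) is immediate from the Picard--Lefschetz formula, and is only included to
cover all cases. For odd $d$, one can also say a good deal about the classes $a$ that are
needed.

\begin{theorem} \label{thm:vanishing}
Let $d$ be odd. The tube classes $\tau_g(a)$ with $a \in V$ generate a subgroup of $K$
whose index is a power of $3$. They generate $K$ if there are two vanishing cycles whose
intersection number is divisible by $3$, for instance if some hyperplane section has
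exactly two singular points and both are nodes. If the intersection form on
$V \otimes \QQ$ is definite, every element of $K$ is a single tube class over any given
vanishing cycle.
\end{theorem}

\subsection*{Earlier work}

Tensoring Theorems~\ref{thm:main} and~\ref{thm:vanishing} with $\QQ$ gives back
\cite[Theorem~1]{Schnell}, which is not used in the proofs. Integral statements seem to
have been known only in special cases. For a curve embedded by a line bundle of degree at
least $2g+1$, Fu \cite{Fu} showed that tubes over vanishing cycles generate $m H_1(X,\ZZ)$
for some $m \neq 0$, and raised the problem of proving that $m = 1$. Zhang \cite{Zhang1}
proved integral surjectivity for cubic threefolds. Both cases, with $m = 1$, are contained
in the last sentence of Theorem~\ref{thm:vanishing}. Clemens has conjectured that tubes
over one vanishing cycle always span $K \otimes \QQ$, and Zhang \cite{Zhang2} proved this
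for hypersurfaces in $\PP^4$. We do not settle that conjecture here, although we prove an
$\ell$-adic form of it for odd $d$ in Section~\ref{sec:thoughts}.

The idea of using Janssen's theorem on vanishing lattices \cite{Janssen} for even $d$ is
taken from \cite{Schnell}. The link between Wu classes and quadratic forms is classical
\cite{Browder}, and quadratic forms modulo $2$ already govern the monodromy of
hypersurfaces in Beauville's work \cite{Beauville}. Our use of Eichler transformations for
odd $d$ follows Ebeling \cite{Ebeling}, whose hypotheses on the vanishing lattice are,
however, not available for an arbitrary embedding.

\section{An application to surfaces and hypersurfaces}

Both possible values of the index in Theorem~\ref{thm:main}(ii) do occur. Let $\eta$ be
the hyperplane class.

\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be a surface with $V \otimes \QQ \neq 0$. The image in $K$ of
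$z \in H_2(X,\ZZ)$ is a tube class if and only if $(K_X + \eta) \cdot z$ is even.
\item Let $X \subseteq \PP^{d+1}$ be a smooth hypersurface of even dimension and of degree
$e \geq 3$. If $e$ is odd, every element of $K$ is a tube class. If $e$ is even, the tube
classes are those of even degree, and they form a subgroup of index two.
\end{enumerate}
\end{corollary}

\begin{proof}
For a complex bundle, $v_2$ is the reduction of $c_1$; this gives (i). In (ii), we have
$V \otimes \QQ \neq 0$, and $TX - \OO_X(1)$ is stably the restriction of
$(d+1)\OO(1) - \OO(e)$. Its total Chern class modulo $2$ is $(1+\eta)^{d+1}$ for even $e$,
and $(1+\eta)^d$ for odd $e$. These are the Chern classes of $\PP^d$ and of $\PP^{d-1}$.
Hence $v_d = \eta^{d/2}$ in the first case, and $v_d = 0$ in the second. Finally,
$H_d(X,\ZZ) \to H_d(\PP^{d+1},\ZZ)$ is onto, so classes of odd degree exist.
\end{proof}

For example, a line on a smooth quartic surface is not a sum of tube classes, but twice
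the line is a tube class.

\section{Outline of the proof}

We work in the relative homology group $M = H_d(X,S_0;\ZZ)$, which sits in an exact sequence
\[
	0 \to K \to M \xrightarrow{\ \partial\ } V \to 0.
\]
The groups $H_d(X,S_t;\ZZ)$ form a local system on $\Psm$. Its monodromy, and the rule for
composing traces, are given by
\begin{equation} \label{eq:action}
	gx = x + \tau_g(\partial x), \qquad \tau_{gh}(a) = \tau_g(ha) + \tau_h(a).
\end{equation}
Thus $k \in K$ is a tube class over an element of $V$ exactly when $x$ and $x + k$ lie in
the same $G$-orbit for some $x \in M$. We construct such an $x$ in three steps.

\subsection*{The first step}
The group $M$ is generated by Lefschetz thimbles, and we need to know how they intersect.
Section~\ref{sec:pairs} gives a principle by which properties of pairs of thimbles
propagate from local configurations to all pairs. It shows that thimbles are connected by
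intersection numbers $\pm 1$. For odd $d$ and indefinite intersection form, it also
produces an affine diagram $\tilde{A}_2$ whose null vector is not too divisible.

\subsection*{The second step}
In Section~\ref{sec:modp}, we solve $gx \equiv x + k$ modulo a prime. For the primes $2$
and $3$ this is done by writing $k$ as a shortest sum of thimbles. The Wu class enters
here, as the parity of the number of terms.

\subsection*{The third step}
It remains to lift the congruence. For even $d$, Janssen's theorem turns a solution modulo
$2$ into an exact one (Section~\ref{sec:even}). For odd $d$, we lift to the $p$-adic
numbers, and then approximate by elements of $G$ whose determinant forces them to have a
fixed vector (Section~\ref{sec:odd}).

\section{Topology of Lefschetz pencils}
\label{sec:topology}

\subsection*{Thimbles}

We use the standard theory of \cite{Lamotke} and \cite[Chapters~2--3]{Voisin}. Let
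$\Xt \subseteq X \times \PP^1$ be the total space of a Lefschetz pencil through $S_0$, with
base locus $B$. Let $D \subseteq \PP^1$ be a closed disk that has the base point on its
boundary and all $n$ critical values in its interior, and let $\Xt_D$ be its preimage. A
distinguished system of paths gives a basis of $H_d(\Xt_D,S_0) \simeq \ZZ^n$. We write
$\Delta_1, \dotsc, \Delta_n \in M$ for the images of the basis elements, and
$g_1, \dotsc, g_n$ for the corresponding loops, which generate $G$.

The $\Delta_i$ generate $M$. Indeed, with $E = B \times \PP^1$, excision identifies the
exact sequence of the triple $(\Xt, \Xt_D \cup E, S_0 \cup E)$ with
\[
	H_d(\Xt_D,S_0) \to M \to H_{d-2}(S_0,B),
\]
and the last group is zero by the Lefschetz theorem. In particular, $M = 0$ unless $\Xd$ is
a hypersurface, which we assume from now on.

Let $(-,-)$ be the intersection form on $H$, with the sign chosen so that the
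Picard--Lefschetz formula \cite[\S6]{Lamotke} reads
$\tau_{g_i}(a) = -(a, \partial \Delta_i) \Delta_i$. We extend it to elements of $M$ by means
of $\partial$; then $K$ lies in the radical of $M$. By the Hard Lefschetz Theorem, the form
is nondegenerate on $V \otimes \QQ$. The elements of
$R = G \cdot \{ \pm \Delta_1, \dotsc, \pm \Delta_n \}$ will be called \emph{thimbles}, and
their boundaries \emph{vanishing cycles}. Since $\Xd$ is irreducible, $G$ acts transitively
on $R/{\pm 1}$. By \eqref{eq:action}, each $\alpha \in R$ comes with a conjugate $g_\alpha$
of some $g_i$ such that
\begin{equation} \label{eq:PL}
	\tau_{g_\alpha}(a) = -(a,\alpha)\alpha \qquad (a \in H),
\end{equation}
and $g_\alpha$ acts on $M$ as $s_\alpha(x) = x - (x,\alpha)\alpha$. For even $d$, the form is
alternating. For odd $d$, it is symmetric with $(\alpha,\alpha) = 2$, and
$Q(x) = \frac{1}{2}(x,x)$ is an integral quadratic form on $M$.

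\subsection*{The Wu class}

\begin{lemma} \label{lem:wu}
The homomorphism $\nu$ vanishes on all tube classes.
\end{lemma}

\begin{proof}
Represent $g$ by a smooth loop, and let $Y$ be the total space of the family of hyperplane
sections over it, with its natural map $\phi \colon Y \to X$. A tube class $\tau_g(a)$ comes
from $H_d(Y,\ZZ)$. Complex line bundles on a circle are trivial, so $TY$ is stably
isomorphic to $\phi^*(TX - \OO_X(1))$. But $v_d(TY) = 0$, because $\dim_{\RR} Y = 2d-1$.
\end{proof}

\begin{lemma} \label{lem:q}
There is a function $q \colon M \to \ZZ/2$ with $q(x+y) = q(x) + q(y) + (x,y)$ that equals
$1$ on $R$ and agrees with $\nu$ on $K$.
\end{lemma}

\begin{proof}
For odd $d$, take $Q$ modulo $2$. Let $d$ be even. For $c \in \ZZ^n$, put
\[
	\tilde{q}(c) = \sum_i c_i^2 + \sum_{i<j} c_i c_j (\Delta_i,\Delta_j) \pmod 2.
\]
Suppose that $k = \sum c_i \Delta_i$ lies in $K$. Then $c$ lifts to a class
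$z \in H_d(\Xt_D,\ZZ)$. To compute $z \cdot z$, move the base point slightly along
$\partial D$. The new paths can be chosen so that the $i$-th one meets the old $i$-th path
only at the critical value, with a different tangent direction, and so that each pair
$i < j$ contributes exactly one further crossing. At a critical point the two thimbles meet
transversely, and a crossing contributes $\pm(\Delta_i,\Delta_j)$. Thus
$z \cdot z \equiv \tilde{q}(c)$. On the other hand, $T\Xt$ is stably the pullback of
$TX - \OO_X(1)$ over $D$, and so $z \cdot z \equiv \nu(k)$.

In particular, $\tilde{q}$ vanishes on the kernel of $\ZZ^n \to M$. This kernel lies in the
radical, so $\tilde{q}$ descends to a function $q$ on $M$ that extends $\nu$. Since
$q(\Delta_i) = 1$, each $s_{\Delta_i}$ preserves $q$, and therefore $q = 1$ on $R$.
\end{proof}

\section{Pairs of vanishing cycles}
\label{sec:pairs}

\subsection*{A maximum principle}

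For $\Sigma \subseteq R$, let $\langle \Sigma \rangle$ be the orbit of $\pm \Sigma$ under the
group generated by the $s_\alpha$ with $\alpha \in \Sigma$.

\begin{proposition} \label{prop:principle}
Let $\sim$ be a reflexive, symmetric, $G$-invariant relation on $R/{\pm 1}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\alpha \sim \beta$ whenever $|(\alpha,\beta)| \leq 1$;
\item if any two elements of a finite set $\Sigma$ are related, then so are any two elements
of $\langle \Sigma \rangle$.
\end{enumerate}
Then $\alpha \sim \beta$ for all $\alpha, \beta \in R$.
\end{proposition}

The proof follows intersection numbers along straight segments between critical values, as
in the wall-crossing theory of Cecotti and Vafa \cite{CV}. The proposition plays the role
that the theorem of Fulton and Deligne on nodal curves \cite{Deligne1} has in \cite{Schnell}.

\begin{proof}
By an \emph{arc} we mean a path in $P$ whose ends are smooth points of $\Xd$ and whose
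interior lies in $\Psm$. An arc determines a pair of thimbles, up to signs and the action
of $G$. Call it \emph{good} if the two thimbles are related. This property is invariant
under deformations of arcs. Fix a general plane $\Pi \subseteq P$.

\smallskip
\emph{Step 1: sufficiently small arcs in $\Pi$ are good.}
The conormal variety $Z$ of $X$ is smooth and irreducible of dimension $N-1$, and the fiber
of $Z \to P$ over $t$ is the singular scheme of $S_t$. The points with positive-dimensional
fiber form a set of dimension at most $N-3$, which $\Pi$ avoids. Moreover, $\Pi$ is
transverse to $Z \to P$, so the differential of this map has kernel of dimension at most one
over $\Pi$. This kernel is the kernel of the Hessian. Hence for $t \in \Pi$, the singular
points of $S_t$ are isolated and of type $A_\mu$.

Choose disjoint Milnor balls around these points, and a sufficiently small ball
$U \subseteq P$ around $t$. A thimble defined by a path in $U$ is supported in one of the
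Milnor balls, and corresponds to a vanishing cycle of that singularity. The sections in $U$
include all small affine-linear perturbations of a local equation, and hence Morsifications.
All vanishing cycles of the singularity therefore occur. They are generated, in the sense of
$\langle - \rangle$, by a distinguished basis with Dynkin diagram $A_\mu$
\cite[Part~I, \S\S2--3]{AGV}. Thimbles in different balls are orthogonal. By (a) and (b), all
arcs in $U$ are good, and the claim follows from the compactness of $\Pi$.

\smallskip
\emph{Step 2: convex sets.}
Choose homogeneous coordinates $(\xi,z) \in \CC^2 \times \CC$ on $\Pi$ in which
$\Pi \cap \Xd$ has a reduced equation $f(\xi,z)$ that is monic of degree $n \geq 2$ in $z$.
Its discriminant $\delta(\xi)$ is homogeneous of degree $n(n-1)$. If $\delta(\xi) \neq 0$,
the $z$-line over $\xi$ is a Lefschetz pencil whose critical values are the roots of
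$f(\xi,-)$. Let $A$ be a compact convex subset of this line, and $\Omega$ a convex open
neighborhood containing no other critical values. Call $A$ \emph{good} if all arcs in
$\Omega$ are good. This depends only on the set of critical values in $A$. We have the
following criterion.
\begin{itemize}
\item[$(*)$] Let $T \subseteq \Omega$ be an embedded tree whose leaves are the critical values
in $A$. If the arc in $T$ between any two leaves is good, then $A$ is good.
\end{itemize}
Indeed, the loops that follow $T$ and encircle a leaf generate the fundamental group of
$\Omega \cap \Psm$. If $\Sigma$ is the set of thimbles defined by $T$, then every thimble
defined by a path in $\Omega$ lies in $\langle \Sigma \rangle$, and (b) applies.

\smallskip
\emph{Step 3: every segment between two critical values is good.}
Let $Y$ be the set of triples $(\xi,z,z')$, up to scaling, in which $\delta(\xi) \neq 0$ and
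$z, z'$ are distinct roots of $f(\xi,-)$. This is a finite unramified covering of a punctured
$\PP^1$. The function
\[
	\varphi = \log |z - z'| - \frac{1}{2} \log \lVert \xi \rVert
		- \frac{1}{2n(n-1)} \log |\delta(\xi)|
\]
is well defined and strictly superharmonic on $Y$. Let $Y' \subseteq Y$ be the set of points
where the segment $[z,z']$ is not good, and suppose that $Y'$ is nonempty. It is closed,
since arcs near a nearby segment deform to arcs near the given one. By Step~1, the ratio
$|z-z'| / \lVert \xi \rVert$ is bounded away from zero on $Y'$. Hence $\varphi$ tends to
$+\infty$ along $Y'$ at the punctures, and attains its minimum on $Y'$ at some point $y_0$.

Let $c_0, c_1, \dotsc, c_s$ be the critical values on the segment of $y_0$, in order. By
minimality, $[c_i,c_j]$ is good whenever $i < j$ and $(i,j) \neq (0,s)$. Consider any arc
from $c_0$ to $c_s$ that runs along the segment and passes each intermediate $c_i$ on one
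side or the other. Attach a short spur to it at each intermediate $c_i$. In the resulting
tree, any two leaves other than $c_0, c_s$ are joined by an arc near a good segment. Since
$[c_0,c_s]$ is not good, $(*)$ shows that our arc is not good.

Now let $y \in Y$ be close to $y_0$. Its segment, with small detours around any critical
values lying on it, deforms into an arc of the kind just considered. Thus $y \in Y'$. It
follows that $\varphi$ has a local minimum on $Y$ at $y_0$, which is impossible.

\smallskip
\emph{Step 4: every compact convex set $A$ is good.}
We use induction on the number of critical values in $A$, and may assume that $A$ is their
convex hull. Points are good by reflexivity, and segments by Step~3. Otherwise, join a general
interior point $b$ of $A$ to the critical values by straight paths. Two of these paths lie in
a triangle with vertex $b$. This triangle cannot contain all the critical values in $A$, since
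it would then be equal to $A$. It is therefore good, and so is $A$, by $(*)$.

To finish, take $A$ to contain all the critical values of one pencil. The fundamental group of
the smooth part of the pencil maps onto $G$, so every pair of thimbles comes from an arc near $A$.
\end{proof}

\subsection*{Intersection number one}

Make $R/{\pm 1}$ into a graph by joining $\alpha$ and $\beta$ when $(\alpha,\beta) = \pm 1$.

\begin{proposition} \label{prop:connected}
This graph is connected.
\end{proposition}

\begin{proof}
Let $\alpha \sim \beta$ mean that $\alpha$ and $\beta$ are orthogonal or lie in the same
component. A pairwise related set $\Sigma$ is a union of mutually orthogonal sets $\Sigma_j$,
each within one component. Then $\langle \Sigma \rangle$ is the union of the mutually orthogonal
sets $\langle \Sigma_j \rangle$. Each of these stays within its component, since $s_\alpha$ is a
graph automorphism that fixes the vertex $\alpha$. So Proposition~\ref{prop:principle} applies,
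and different components are orthogonal. Every component is then stable under all the
$s_\alpha$, hence under $G$, which is transitive on the vertices.
\end{proof}

Consequently, either $R = \{\pm\alpha\}$ and $M$ is cyclic, or every thimble has intersection
number $1$ with some other thimble. The second case holds if $d$ is even and
$V \otimes \QQ \neq 0$, and also if $d$ is odd and $Q$ is indefinite, by which we mean that $Q$
takes a negative value.

\subsection*{Null vectors}

Let $d$ be odd. A \emph{null vector} is a sum $u = \alpha + \beta + \gamma$ of three thimbles
whose pairwise intersection numbers are all $-1$. It is orthogonal to each of them, and
$Q(u) = 0$.

\begin{proposition} \label{prop:null}
Suppose that $Q$ is indefinite. For every integer $m \geq 4$, there is a null vector $u$ with
$(u,M) \not\subseteq m\ZZ$.
\end{proposition}

\begin{proof}
Let $M_{(m)} = \{\, x \in M \mid (x,M) \subseteq m\ZZ \,\}$, and suppose that it contains all
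null vectors. Let $\alpha \sim \beta$ mean that either $|(\alpha,\beta)| \leq 1$, or
$(\alpha,\beta) = \pm 2$ and $\alpha \mp \beta \in M_{(m)}$. Let $\Sigma = -\Sigma$ be a
pairwise related set, $\Lambda$ the group it generates, and
$\Lambda_0 = \Lambda \cap \Lambda^{\perp} \cap M_{(m)}$. We claim that
\begin{equation} \label{eq:positive}
	Q(c) \geq 1 \quad \text{for all } c \in \Lambda \setminus \Lambda_0.
\end{equation}
This implies that any two thimbles in $\Lambda$ are related. Proposition~\ref{prop:principle}
then allows us to take $\Lambda = M$, and \eqref{eq:positive} contradicts the indefiniteness
of $Q$.

We prove the claim by a descent of the kind used for integral unit forms
\cite[Chapter~1]{Ringel}. Let $c = \alpha_1 + \dotsb + \alpha_h$, with $\alpha_i \in \Sigma$, be
a counterexample with $h$ minimal. Then $h \geq 2$. No proper nonempty subsum lies in
$\Lambda_0$, as it could be omitted, and so every such subsum has $Q \geq 1$.

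Suppose that $h = 2$. Then $(\alpha_1,\alpha_2) = -2$ and $c \in M_{(m)}$. For
$\sigma \in \Sigma$ we have $|(\sigma,c)| \leq 4$. Thus $(\sigma,c) = 0$, unless $m = 4$ and
$(\sigma,\alpha_1) = (\sigma,\alpha_2) = \pm 2$. In that case $2\sigma \in M_{(4)}$, which is
impossible because $\sigma$ has a neighbor in the graph. So $c \in \Lambda_0$, a contradiction.

Suppose that $h \geq 3$. From $Q(c - \alpha_i) \geq 1$ we get $(c,\alpha_i) \leq Q(c) \leq 0$.
Summing gives $2Q(c) \leq hQ(c)$, whence $Q(c) = 0$ and $(c,\alpha_i) = 0$ for all $i$. Let $c'$
be a proper subsum with at least two terms and $Q(c') = 1$. One of its terms has
$(c',\alpha_i) \geq 1$, and then $Q(c' - \alpha_i) \geq 1$ forces equality in both places, so
that $c' = s_{\alpha_i}(c' - \alpha_i)$. By induction, $c'$ and $c' - \alpha_i$ are thimbles.
Apply this to $c' = c - \alpha_h$. After reordering, $c = \rho + \alpha_{h-1} + \alpha_h$ is a
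sum of three thimbles, each orthogonal to $c$. Hence $c$ is a null vector, and $c \in M_{(m)}$.

Let $\sigma \in \Sigma$, and let $\rho'$ be one of the three thimbles. Both $\rho' + \sigma$
and $\rho' - \sigma$ are sums of fewer than $h$ elements of $\Sigma$. If one of them lies in
$\Lambda_0$, then $(\sigma,c) = 0$. If neither does, then $|(\sigma,\rho')| \leq 1$. In all cases
$|(\sigma,c)| \leq 3 < m$, so that $(\sigma,c) = 0$. Again $c \in \Lambda_0$, a contradiction.
\end{proof}

If $Q(u) = 0$ and $(u,w) = 0$, the \emph{Eichler transformation}
\[
	E(u,w) x = x + (x,u) w - (x,w) u - Q(w) (x,u) u
\]
is an isometry. It is multiplicative in $w$, and satisfies $E(u,u) = 1$, $E(tu,w) = E(u,tw)$,
and $g E(u,w) g^{-1} = E(gu,gw)$ for isometries $g$. For a null vector
$u = \alpha + \beta + \gamma$, the element $\alpha + u = s_\alpha s_\beta \gamma$ is a thimble,
and $E(u,\alpha) = s_\alpha s_{\alpha+u}$. The same holds for $\beta$. Therefore
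\begin{equation} \label{eq:eichler}
	\text{$E(u,w)$ is induced by an element of $G$, for all } w \in \ZZ\alpha + \ZZ\beta.
\end{equation}
Applying $E(u,t\beta)$ to $\alpha$ shows that $\alpha + \ZZ u \subseteq R$.

\subsection*{Removing the torsion}

Suppose that the graph has an edge. Choose a finite set of thimbles that contains the
$\Delta_i$, together with any prescribed finite set, and that spans a connected subgraph with an
edge. Let $L$ be the free abelian group on this set, with the form pulled back along the
surjection $L \to M$. Let $W$ be the group generated by the maps $s_\alpha$ of $L$, for $\alpha$
in the basis. Every element of $W$ lifts the action of some element of $G$. If
$(\alpha,\beta) = \pm 1$, then $\pm\alpha$ and $\pm\beta$ lie in one orbit of the group generated
by $s_\alpha$ and $s_\beta$. The basis thus lies in a single $W$-orbit, whose elements we again
call thimbles. We call $L$ a \emph{free cover} of $M$. For odd $d$, a null vector whose three
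terms are in the basis is a null vector of $L$, and \eqref{eq:eichler} holds for it with $W$ in
place of $G$.

\section{Tube classes modulo a prime}
\label{sec:modp}

In this section the graph is assumed to have an edge. We fix a prime $p$, and compute in
$F = M/pM$.

\begin{lemma} \label{lem:span}
Let $\lambda$ be a nonzero linear form on $F$. The thimbles with $\lambda(\alpha) \neq 0$ span
$F$. The same holds for a free cover of $M$.
\end{lemma}

\begin{proof}
Their span is nonzero. It is stable under every $s_\beta$, because either it contains $\beta$, or
$\lambda(\beta) = 0$ and $s_\beta$ preserves $\lambda$. By transitivity, it contains all thimbles.
\end{proof}

It follows that for any two nonzero linear forms, there is a thimble on which neither vanishes.
In particular, for any two thimbles there is a third that is orthogonal to neither modulo $p$.

Let us say that $X$ is \emph{exceptional} if $d$ is odd, $Q$ is indefinite, and no two thimbles
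are orthogonal modulo $3$.

\begin{proposition} \label{prop:modp}
Let $k \in K$. Assume either that $p = 2$ and $\nu(k) = 0$, or that $d$ is odd and $Q$ is
indefinite. Then there are $x \in M$ and $g \in G$ with
\[
	(x,M) \not\subseteq p\ZZ \qquad \text{and} \qquad gx \equiv x + k \pmod{pM}.
\]
If $p \geq 5$, or if $p = 3$ and $X$ is exceptional, $x$ can be taken to be a thimble. Except in
the latter case, $x$ is orthogonal modulo $p$ to some thimble.
\end{proposition}

\begin{proof}[Proof for $p = 2$]
If $k = 0$ in $F$, take any thimble for $x$, and $g = 1$. Otherwise, write
$k = \alpha_1 + \dotsb + \alpha_s$ in $F$ as a sum of as few thimbles as possible. The terms are
mutually orthogonal, since $\alpha + \beta = s_\alpha \beta$ when $(\alpha,\beta) = 1$. By
Lemma~\ref{lem:q}, we have $s \equiv q(k) = \nu(k)$, so $s$ is even. No thimble $\gamma$ pairs
nontrivially with three of the terms, because we could then shorten the sum by using
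\[
	\alpha_1 + \alpha_2 + \alpha_3 = \gamma + s_{\alpha_1} s_{\alpha_2} s_{\alpha_3} \gamma.
\]
For $1 \leq j \leq s/2$, choose a thimble $\gamma_j$ that pairs nontrivially with $\alpha_{2j-1}$
and $\alpha_{2j}$. It is orthogonal to the other terms. Then $x = \sum \gamma_j$ has
$(x,\alpha_i) = 1$ for all $i$, and $s_{\alpha_1} \dotsm s_{\alpha_s} x = x + k$. Finally, if
$(\alpha,\beta) = 1$, then $x$ is orthogonal to one of the thimbles $\alpha$, $\beta$,
$\alpha + \beta$.
\end{proof}

\begin{proof}[Proof for $p = 3$]
If $k = 0$ in $F$, we again take a thimble for $x$. Otherwise, write $k$ in $F$ as a sum of as few
thimbles as possible. No two terms have intersection number $-1$, since their sum would be a
thimble. Because $k$ is orthogonal to every term, each term has intersection number $1$ with some
other term. There is only one such other term: if $(\alpha,\beta) = (\alpha,\gamma) = 1$, then
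$\alpha + \beta + \gamma = s_\alpha \beta + s_\alpha \gamma$. Therefore
$k = \sum_j (\alpha_j + \beta_j)$, where $(\alpha_j,\beta_j) = 1$ and different pairs are
orthogonal. Put $x = \sum_j \alpha_j$. Then $(x,\alpha_1) \neq 0$, and
$\prod_j s_{\beta_j} s_{\alpha_j}$ sends $x$ to $\sum_j (\beta_j - \alpha_j) = x + k$.

If $X$ is exceptional, there is only one pair, and $x$ is a thimble. If not, choose thimbles with
$(\alpha,\beta) = 0$ and $(\alpha,\gamma) = (\gamma,\beta) = -1$. Two of the four vectors $0$,
$\alpha$, $\alpha + \gamma$, $\alpha + \gamma + \beta$ have the same pairing with $x$, and their
difference is a thimble.
\end{proof}

\begin{proof}[Proof for $p \geq 5$]
Let $\Gamma$ be the image of $G$ in $\mathit{GL}(F)$. By Proposition~\ref{prop:null}, there is a
null vector $u$ with $(u,F) \neq 0$. Two of its terms $\alpha, \beta$ span a nondegenerate plane
$A$, and $E(u,A) \subseteq \Gamma$ by \eqref{eq:eichler}. Choose a thimble $\gamma$ with
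$(\gamma,u) \neq 0$. After applying an element of $E(u,A)$, we may assume that $\gamma$ is
orthogonal to $A$. Put $u' = s_\gamma u$. Then $U = \FF_p u \oplus \FF_p u' \oplus A$ is
nondegenerate of dimension four, and contains $\gamma$.

The group generated by $s_\gamma$ and $E(u,A)$ acts trivially on $U^{\perp}$, and transitively on
the isotropic lines of $U$. Indeed, an isotropic vector $v$ with $(v,u) \neq 0$ is moved into
$\FF_p u'$ by $E(u,A)$; the case $(v,u') \neq 0$ is symmetric; and a nonzero $v \in A$ acquires a
nonzero pairing with $u'$ under $E(u,A)$. Consequently, for every nonzero isotropic $v \in U$:
\begin{itemize}
\item $E(v,w) \in \Gamma$ for all $w \in U \cap v^{\perp}$;
\item $U$ contains an affine line of thimbles with direction $v$;
\item the subspace $\Lambda = \{\, w \in U^{\perp} \mid E(v,w) \in \Gamma \,\}$ does not depend
on $v$.
\end{itemize}

Let $\rho = \rho_0 + \rho_1 \in U \oplus U^{\perp}$ be a thimble with $\rho_0 \neq 0$. We claim
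that $\rho_1 \in \Lambda$. If $Q(\rho_0) \neq 0$, the three-dimensional space
$U \cap \rho_0^{\perp}$ contains an isotropic $v \neq 0$. Conjugating $E(v,\rho_0)$ by $s_\rho$
gives $E(v, \rho_0 - 2Q(\rho_0)\rho) \in \Gamma$, and so $\rho_1 \in \Lambda$. If $Q(\rho_0) = 0$,
choose an isotropic $v \in U$ with $(v,\rho_0) \neq 0$. On the corresponding line, there is a
thimble $\sigma \in U$ with $(\sigma,\rho) = 2$. The thimble $s_\rho \sigma$ has components
$\sigma - 2\rho_0$ and $-2\rho_1$. Since $Q(\sigma - 2\rho_0) = -3 \neq 0$, the first case applies
to it, and the claim follows.

By Lemma~\ref{lem:span}, thimbles with $\rho_0 \neq 0$ span $F$. Hence $\Lambda = U^{\perp}$,
and this contains $k$. Now $E(u,tk)\gamma = \gamma + k$ for $t = (\gamma,u)^{-1}$. We can thus
take $x = \gamma$, which is orthogonal to $\alpha$.
\end{proof}

\section{Lifting tube classes: the odd case}
\label{sec:odd}

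Throughout this section, $d$ is odd.

\subsection*{Definite forms}

\begin{proposition} \label{prop:definite}
If $Q \geq 0$, then $\alpha + K \subseteq G\alpha$ for every thimble $\alpha$.
\end{proposition}

\begin{proof}
Since $s_\alpha \alpha = -\alpha$, the group $G$ is transitive on $R$. It fixes the radical
$M^{\perp}$ pointwise. If two thimbles differ by $t \in M^{\perp}$, it follows that
$R \pm t \subseteq R$. The set $T$ of such $t$ is thus a subgroup of $M^{\perp}$.

The image of $R$ in the positive definite lattice $M/M^{\perp}$ is a root system. Lift a set of
simple roots to thimbles, and let $M_0$ be their span. Then $M = M_0 \oplus M^{\perp}$, and every
root lifts to a thimble in $M_0$. Hence $R \subseteq M_0 \oplus T$. As $R$ generates $M$, we get
$T = M^{\perp} \supseteq K$.
\end{proof}

\subsection*{Lifting to the $p$-adic numbers}

From now on, $Q$ is indefinite. A subscript $p$ denotes the tensor product with $\ZZ_p$, and $\Gh$
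is the profinite completion of $G$. By \eqref{eq:action}, the rule
$(x,a) \mapsto (gx + \tau_g(a), a)$ is a representation of $G$ on $M \oplus H$. The actions of $G$
and the maps $\tau_g$ therefore extend continuously to $\Gh$, $M_p$ and $H_p$. Formula
\eqref{eq:PL} extends to all $\alpha \in \Gh R$, with $g_\alpha \in \Gh$.

The next result is an effective counterpart, for orbits, of Deligne's theorem on the size of
$\ell$-adic monodromy groups \cite[\S4.4]{Deligne2}.

\begin{proposition} \label{prop:hensel}
Let $p$ be any prime, and let $x,y \in M_p$ satisfy $(x,M_p) = \ZZ_p$, $Q(x) = Q(y)$, and
$x \equiv y \pmod{pM_p}$. Then $y \in \Gh x$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:null}, there is a null vector $u$ with $(u,M) \not\subseteq p^2 \ZZ$. Let
$\alpha, \beta$ be two of its terms. Pass to a free cover $L$ whose basis contains all three
terms, and lift $x$ and $y$ to congruent elements of $L_p$. It is enough to show that $y$ is in
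the closure of $Wx$.

Let $e$ be $u$ or $u/p$, whichever satisfies $(e,L_p) = \ZZ_p$. The lattice
$L^+ = L_p + \ZZ_p e$ is stable under $W$, and $Q$ takes values in $\ZZ_p$ on it. Let
$F = L^+/pL^+$, and let $F_0 \subseteq F$ be the span of the thimbles, so that
$F = F_0 + \FF_p e$. To $a \wedge b \in \bigwedge^2 F$ we associate the endomorphism
\[
	\theta(a \wedge b) \colon z \mapsto (z,a) b - (z,b) a.
\]
Let $\hh \subseteq \bigwedge^2 F$ be the $W$-submodule generated by $e \wedge \alpha$ and
$e \wedge \beta$. By \eqref{eq:eichler}, $W$ contains $E(e,p^i\alpha)$ and $E(e,p^i\beta)$ for all
$i \geq 1$. Taking products of conjugates, we find for each $\zeta \in \hh$ and $i \geq 1$ an
element of $W$ that acts on $L^+$ as $1 + p^i \theta(\zeta)$ modulo $p^{i+1}$. We shall prove that
\begin{equation} \label{eq:tangent}
	\theta(\hh) x = x^{\perp} \quad \text{in } F.
\end{equation}
This suffices. For if $x_i \in Wx$ satisfies $y - x_i = p^i z$ with $z \in L^+$ and $i \geq 1$,
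then $Q(y) = Q(x_i)$ gives $(x,z) \equiv 0 \pmod p$. So some element of $W$ moves $x_i$ to within
$p^{i+1} L^+$ of $y$.

First we show that $e \wedge e^{\perp} \subseteq \hh$. Let endomorphisms of $F$ act on
$\bigwedge^2 F$ as derivations. For a thimble $\gamma$, the map
$n_\gamma(z) = (z,\gamma)\gamma$ has rank at most one, so its action on $\bigwedge^2 F$ is the
difference between the identity and $\bigwedge^2 s_\gamma$. Hence $\hh$ is stable under all
$n_\gamma$, and under the commutators
\[
	[n_\gamma, n_\beta] = (\beta,\gamma)\, \theta(\beta \wedge \gamma).
\]
By Lemma~\ref{lem:span}, it is stable under $\theta(\beta \wedge z)$ for every $z \in F_0$. If
also $(z,e) = 0$, this operator sends $e \wedge \alpha$ to
$-e \wedge z - (\alpha,z)\, e \wedge \beta$. Thus $e \wedge z \in \hh$, as asserted. The same then
holds for every $W$-translate of $e$.

We may assume that $(x,e) \neq 0$ in $F$: otherwise, apply $s_\gamma$ to $e$, $\alpha$ and $\beta$,
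where $\gamma$ is a thimble orthogonal to neither $x$ nor $e$. The space $\theta(\hh)x$ is
contained in $x^{\perp}$, and it contains $\theta(e \wedge e^{\perp})x = x^{\perp} \cap e^{\perp}$.
To prove \eqref{eq:tangent}, it remains to find an element of $\theta(\hh)x$ that is not orthogonal
to $e$.

Let $F_1 = \FF_p e + \FF_p x + F^{\perp}$. We have $\alpha \notin F_1$, because
$F_1 \cap e^{\perp} = \FF_p e + F^{\perp}$ is orthogonal to $\beta$. By Lemma~\ref{lem:span}, there
is a thimble $\gamma \notin F_1$ with $(\gamma,e) \neq 0$. Then $e' = s_\gamma e$ is not in $F_1$,
and $(e',e) \neq 0$. The vector
\[
	f = (x,e')\, e - (e,e')\, x
\]
lies in $F_1$, but not in $F^{\perp}$, since $(f,e) \neq 0$. Hence $f \notin \FF_p e' + F^{\perp}$,
and there is some $z \in e'^{\perp}$ with $(z,f) \neq 0$. Now $e' \wedge z \in \hh$, and
$\bigl( \theta(e' \wedge z) x, e \bigr) = (z,f) \neq 0$.
\end{proof}

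\subsection*{Approximation by loops}

An element of $G$ that is close to a stabilizer in $\Gh$ need not fix any vector. We get around
this by using the fact that an isometry $g$ of a nondegenerate quadratic space in characteristic
zero satisfies
\begin{equation} \label{eq:det}
	\det g = (-1)^{\rk (g-1)}.
\end{equation}

\begin{proposition} \label{prop:approx}
Let $k \in K$ and $\gh \in \Gh$. Let $a \in H$ be orthogonal to some thimble, but not to all of
$M$, and suppose that $\tau_{\gh}(a) = k$ in $M_p$. Then there is a tube class
$\tau_g(b) \equiv k \pmod{pK}$, with $g \in G$ and $b \in H$. If $a \in V$, one can take $b \in V$.
\end{proposition}

\begin{proof}
We have $H \otimes \QQ = (V \otimes \QQ) \oplus (V \otimes \QQ)^{\perp}$, and $G$ acts trivially on
the second summand. Let $v \neq 0$ be the first component of $a$, and put $U = V \otimes \QQ_p$.
Since $\partial k = 0$, the element $\gh$ fixes $a$ in $H_p$, and hence also $v$.

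Let $\rho$ be a thimble orthogonal to $a$, and let $z \in M$ be orthogonal to $a$. For large $j$,
we have $Q(\rho + p^j z) = c^2$ with $c \in 1 + p\ZZ_p$. By Proposition~\ref{prop:hensel},
$(\rho + p^j z)/c$ belongs to $\Gh R$. Thus the boundaries of the elements of $\Gh R$ orthogonal to
$a$ span the hyperplane $v^{\perp} \subseteq U$.

If the fixed space $U^{\gh}$ is larger than $\QQ_p v$, one of these elements $\rho'$ is not
orthogonal to it. Then $\partial \rho' \notin \im(\gh - 1) = (U^{\gh})^{\perp}$, and so the fixed
space of $g_{\rho'} \gh$ is the smaller space $U^{\gh} \cap \rho'^{\perp}$. By \eqref{eq:action}
and \eqref{eq:PL}, replacing $\gh$ by $g_{\rho'} \gh$ does not change $\tau_{\gh}(a)$. We may
therefore assume that $U^{\gh} = \QQ_p v$.

Choose a sequence $h_j \in G$ converging to $\gh$. For large $j$, the action of $h_j$ on $U$ has
the same determinant as that of $\gh$, and a fixed space of dimension at most one. By
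\eqref{eq:det}, the dimension is exactly one. The fixed spaces of the $h_j$ in $H \otimes \QQ_p$
thus have the same dimension as that of $\gh$, and converge to it. They are defined over $\QQ$.
Hence there are $a_j \in H \otimes \QQ$ with $h_j a_j = a_j$ that converge $p$-adically to $a$.

Let $r$ be so large that $p^r$ kills the $p$-primary torsion of $H$, and that
$K \cap p^r M \subseteq pK$. Take $g = h_j$ for large $j$. After clearing the denominator of $a_j$
by an integer congruent to $1$ modulo $p^r$, we obtain $b \in H$ with $b \equiv a \pmod{p^r H}$
such that $gb - b$ is torsion. Since $gb - b$ also lies in $p^r H$, its order is prime to $p$.
Multiplying $b$ by another integer congruent to $1$, we achieve $gb = b$. Then $\tau_g(b)$ lies in
$K$, and is congruent to $\tau_{\gh}(a) = k$ modulo $p^r M$, hence modulo $pK$. If $a \in V$, the
same argument works with $V$ in place of $H$.
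\end{proof}

\section{Lifting tube classes: the even case}
\label{sec:even}

Now let $d$ be even, with $V \otimes \QQ \neq 0$. We use the following result.

\begin{theorem}[{\cite[Theorem~2.5]{Janssen}}] \label{thm:janssen}
Let $L$ be a free abelian group of finite rank with a possibly degenerate alternating form. Let
$\Delta \subseteq L$ be a generating set that contains two elements with pairing $1$, and is a
single orbit of the group $W$ generated by the $s_\alpha$ with $\alpha \in \Delta$. Then $W$
contains every isometry $g$ with the following property: for each $\lambda \in \Hom(L,\ZZ)$, there
is some $y \in L$ such that $\lambda(gx - x) = 2(y,x)$ for all $x \in L$.
\end{theorem}

\begin{lemma} \label{lem:even}
If $x,y \in M$ satisfy $(x,M) = (y,M) = \ZZ$ and $x \equiv y \pmod{2M}$, then $y \in Gx$.
\end{lemma}

\begin{proof}
Lift $x$ and $y$ to congruent elements of a free cover $L$, to which Theorem~\ref{thm:janssen}
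applies. Choose $x'$ with $(x,x') = 1$, and write $L = \ZZ x \oplus \ZZ x' \oplus L'$, with $L'$
orthogonal to $x$ and $x'$. By the theorem, $W$ contains the level two subgroup of
$\mathit{SL}_2(\ZZ)$, acting on $\ZZ x \oplus \ZZ x'$. For each $z \in L'$, it also contains
\[
	t_z \colon v \mapsto v + 2(v,x') z + 2(v,z) x'.
\]
Write $y = ax + bx' + w$, with $a$ odd, $b$ even, and $w \in 2L'$. Using the level two subgroup, we
may assume that $b = 0$. Since $(y,L) = \ZZ$, there is some $z \in L'$ with $(w,z)$ prime to $a$.
The first two coordinates of $t_z y$ are the coprime integers $a$ and $2(w,z)$. Using the level two
subgroup again, we may therefore assume that $y = x + 2w'$ with $w' \in L'$. Then $t_{-w'} y = x$.
\end{proof}

\section{Completing the proof of the main theorem}

\subsection*{Even dimension}

If $V \otimes \QQ = 0$, all the $\tau_{g_i}$ vanish by \eqref{eq:PL}, and so all the $\tau_g$ do.
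This is Theorem~\ref{thm:main}(iii). Suppose that $V \otimes \QQ \neq 0$. By Lemma~\ref{lem:wu},
tube classes lie in $\ker \nu$. Conversely, let $\nu(k) = 0$, and take $x$ and $g$ from
Proposition~\ref{prop:modp} with $p = 2$.

We can change $x$ modulo $2M$ so that $(x,M) = \ZZ$. To do this, choose thimbles with
$(\alpha,\beta) = 1$, and write $x = a\alpha + b\beta + w$ with $w$ orthogonal to both. Replace $a$
and $b$ by the elements of $\{1,2\}$ of the same parity. The ideal $(x,M)$ then contains $2$, and it
still contains an odd number. Lemma~\ref{lem:even}, applied to $gx$ and $x + k$, now gives $h \in G$
with $hx = x + k$. Thus $k = \tau_h(\partial x)$, which proves Theorem~\ref{thm:main}(ii). \qed

\subsection*{Odd dimension}

If the form on $V \otimes \QQ$ is definite, then $Q \geq 0$, and Proposition~\ref{prop:definite}
gives both Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:vanishing}. So let $Q$ be indefinite. Fix
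$k \in K$ and a prime $p$, and take $x$ and $g$ from Proposition~\ref{prop:modp}.

Assume first that $p \neq 3$ or that $X$ is not exceptional. There is a thimble $\rho$ with
$p \mid (x,\rho)$, and another one with $(\rho',\rho) = 1$. After subtracting $(x,\rho)\rho'$ from
$x$, we have $(x,\rho) = 0$. Since $Q(gx) = Q(x+k)$, Proposition~\ref{prop:hensel} gives
$\gh \in \Gh$ with $\gh x = x + k$ in $M_p$. By Proposition~\ref{prop:approx} with $a = \partial x$,
the class $k$ is congruent modulo $pK$ to a tube class over an element of $V$. Because $K$ is
finitely generated, this proves Theorem~\ref{thm:vanishing}. (A section with exactly two nodes gives
two disjoint vanishing spheres, so that $X$ is not exceptional.)

Finally, let $p = 3$ and let $X$ be exceptional. Then $x$ is a thimble $\alpha$, and
$\alpha + k \in \Gh R$ by Proposition~\ref{prop:hensel}. Choose a thimble $\beta$ with
$(\alpha,\beta) = 1$. The classes $\partial\alpha$ and $\partial\beta$ span a lattice of squarefree
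discriminant $3$, which is therefore primitive in $H$ modulo torsion. By Poincar\'e duality on
$S_0$, there is some $a \in H$ with $(a,\alpha) = 1$ and $(a,\beta) = 0$. For
$\gh = g_{\alpha+k}\, g_\alpha$, formulas \eqref{eq:action} and \eqref{eq:PL} give
\[
	\tau_{\gh}(a) = \tau_{g_{\alpha+k}}(a - \partial\alpha) + \tau_{g_\alpha}(a)
		= (\alpha + k) - \alpha = k.
\]
By Proposition~\ref{prop:approx}, the class $k$ is congruent modulo $3K$ to a tube class. The
cokernel of \eqref{eq:tube} is thus a finitely generated abelian group that is divisible by every
prime, and so it is zero. This proves Theorem~\ref{thm:main}(i). \qed

\section{Additional thoughts and questions}
\label{sec:thoughts}

\subsection*{Tubes over one vanishing cycle}

For odd $d$, the argument shows that Clemens' conjecture becomes true when $G$ is replaced by the
\'etale fundamental group $\Gh$ of $\Psm$.

\begin{proposition}
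Let $d$ be odd, let $\alpha$ be a thimble, and let $\ell$ be a prime. The classes
$\tau_{\gh}(\partial\alpha)$, for $\gh \in \Gh$ fixing $\partial\alpha$ in $H_\ell$, form a subgroup
of $K_\ell$ that contains $6K_\ell$. In particular, it is all of $K_\ell$ if $\ell \geq 5$.
\end{proposition}

\begin{proof}
The set in question is $\{\, k \in K_\ell \mid \alpha + k \in \Gh\alpha \,\}$. It is a closed
subgroup, and does not depend on $\alpha$. If $Q \geq 0$, use Proposition~\ref{prop:definite}.
Otherwise it contains $\ell K_\ell$ by Proposition~\ref{prop:hensel}, and for $\ell \geq 5$ it
contains the image of $K$ by Propositions~\ref{prop:modp} and~\ref{prop:hensel}.
\end{proof}

This does not imply the conjecture itself, because the approximation in
Proposition~\ref{prop:approx} moves the fixed vector.

\subsection*{Holomorphic disks}

It is asked at the end of the arXiv version of \cite{Schnell} whether one can restrict to loops that
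bound holomorphically immersed disks in $P$. One can, because every element of $G$ is represented by
such a loop. Indeed, the relation $g_1 \dotsm g_n = 1$ allows us to write any $g$ as a positive word
$g_{i_1} \dotsm g_{i_s}$. Take a small disk at the base point of the pencil, and attach $s$ thin
immersed tongues to it in cyclic order, with the $j$-th one following the $i_j$-th path and ending in
a small disk around the critical value. This gives an orientation-preserving immersion of a disk
into $\PP^1$ whose boundary represents $g$. It is holomorphic for the pulled-back complex structure.

\subsection*{The prime three}

Classes outside $V$ were needed only at the prime $3$, and only for exceptional $X$. We know of no
such variety, but have not been able to rule one out.

\begin{question*}
If $d$ is odd and the intersection form on $V \otimes \QQ$ is indefinite, are there always two
orthogonal vanishing cycles?
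\end{question*}

\end{document}
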